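\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\V}{\bm V}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{A space-time Galerkin method for cross-diffusion systems:\\ sharp convergence condition and error estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The space-time Galerkin method of Braukhoff, Perugia, and Stocker for cross-diffusion systems depends on a mesh size $h$ and a regularization parameter $\eps$. It was known to converge along some unspecified sequence of these parameters. We prove subsequential convergence whenever $\eps\to0$ and $h/\eps\to0$, and we show that this condition is sharp: every sequence that violates it fails for some admissible system with a unique solution. The convergence result allows degenerate diffusion, unbounded entropies, and mixed boundary conditions, and it settles the conjecture of those authors on Dirichlet data. Near a smooth solution, we prove the optimal error bound $O(h^p+\eps)$ in $L^2(0,T;H^1)$ on unstructured space-time meshes, including the case $\eps=0$.
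\end{abstract}

\noindent{\bf Key words.} Space-time finite elements, entropy method, degenerate parabolic systems, mixed boundary conditions, parasitic modes, error estimates

\noindent{\bf AMS subject classifications.} 35K51, 35K65, 65M12, 65M15, 65M60

\section{Introduction}

In this paper we determine how the two parameters of the space-time Galerkin method of Braukhoff, Perugia, and Stocker \cite{BPS} have to be coupled for the method to converge.

Cross-diffusion systems model mixtures in which the flux of each species depends on the gradients of all species. If the system has an entropy density $s$, the boundedness-by-entropy method \cite{BDPS,J15} gives pointwise bounds on the densities $\rho$ by taking $w=s'(\rho)$ as the unknown. The scheme of \cite{BPS} poses the equation for $w$ on the whole space-time cylinder, regularizes it with a parameter $\eps$, and applies a Galerkin method with mesh size $h$. The main result of \cite{BPS} is that the discrete densities converge to a weak solution along \emph{some} sequence $(h_n,\eps_n)\to(0,0)$. Its proof sends $h\to0$ first, so it does not say how to choose $\eps$ on a given mesh. It assumes uniform coercivity, a bounded entropy, and no-flux boundary conditions. Convergence with Dirichlet data is left there as an open problem, and rates are only observed numerically.

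One would like the scheme to converge with no relation between $h$ and $\eps$. We show that this is false and find the exact condition. Our results are the following.
\begin{enumerate}
\item If $\eps_n\to0$ and $h_n/\eps_n\to0$, then every sequence of discrete solutions has a subsequence converging strongly to a weak solution. Degenerate diffusion, unbounded entropies, and Dirichlet data are allowed.
\item If $h_n/\eps_n\not\to0$, then this fails for some system satisfying the hypotheses of \cite{BPS}, already for piecewise linear functions on uniform time grids. Even the weak limits are wrong.
\item For smooth data, discrete solutions near a smooth exact solution have error $O(h^p+\eps)$ for elements of degree $p$. This holds on unstructured meshes, and $\eps=0$ is allowed. Such discrete solutions exist under a mild mesh condition.
\end{enumerate}
The three results have a common origin. The trial and test functions are the same and are continuous in time, so the scheme has a parasitic mode like that of the leapfrog method. This mode oscillates on the grid scale and travels backward in time. The regularization damps it at a rate proportional to $(\eps/h)^2$.

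\medskip
Other entropy-preserving schemes use time stepping. Galerkin methods in entropy variables are studied in \cite{Egger,JL}. For the local discontinuous Galerkin method of \cite{GJP}, convergence is again proved by refining the spatial mesh before removing the regularization. Convergent schemes of finite volume type are given in \cite{BE,CEM,JZ}. Error estimates for space-time finite elements for linear parabolic equations can be found in \cite{LS,LRS,Steinbach}. We know of no earlier coupling condition or error estimate for the scheme of \cite{BPS}.

\medskip
Our proofs use several known ideas. The basic entropy computation is that of \cite{BPS}, where the relative entropy was also proposed for Dirichlet data. We localize it in time with the discrete commutator property \cite{Bertoluzza,NS}, as Guermond \cite{Guermond} did for the local energy inequality of the Navier--Stokes equations. We also use Veeser's localization of best approximation errors \cite{Veeser}. The error estimate follows the usual pattern for noncoercive Galerkin problems (cf.\ \cite{Schatz}). Its new ingredient is the test function \eqref{eq:test}, which controls the parasitic mode on unstructured meshes.

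\medskip
Section~\ref{sec:setting} contains the hypotheses. In section~\ref{sec:method} we recall the scheme, state the results as Propositions~\ref{p:exist}--\ref{p:error}, and prove them in that order. Section~\ref{sec:appl} gives applications.

\section{General setting}\label{sec:setting}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, let $\Gamma_D\subset\partial\Omega$ be relatively open and possibly empty, and let $Q_T=(0,T)\times\Omega$. We consider the following system for $\rho:Q_T\to\R^N$:
\begin{equation}\label{eq:pde}
\begin{cases}
\partial_t\rho-\nabla\cdot(A(\rho)\nabla\rho)=f(\rho)&\text{in }Q_T,\\
\rho=g&\text{on }(0,T)\times\Gamma_D,\\
(A(\rho)\nabla\rho)\cdot\nu=0&\text{on }(0,T)\times(\partial\Omega\setminus\Gamma_D),\\
\rho(0)=\rho_0&\text{in }\Omega.
\end{cases}
\end{equation}
Here $\nabla$ is the spatial gradient; the full gradient is $\nabla_{t,x}$. We write $\|\cdot\|$ for the norm of $L^2(Q_T)$, and $H^1_D$ for the functions in $H^1(\Omega)^N$ with zero trace on $\Gamma_D$. We assume the following throughout.

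\begin{enumerate}
\item[(H1)] The set $\D\subset\R^N$ is bounded, open, and convex. The function $s\in C^2(\D;[0,\infty))$ is convex, $s':\D\to\R^N$ is bijective, and $u:=(s')^{-1}$ is $C^1$. We extend $s$ to $\overline\D$ by its lower semicontinuous hull, which may be $+\infty$ on $\partial\D$.
\item[(H2a)] There are an injective map $\beta\in C^0(\overline\D;\R^N)\cap C^1(\D;\R^N)$, a function $M\in C^0(\overline\D;\R^{N\times N})$, and $\gamma>0$ such that
\[
A(\rho)=M(\rho)\beta'(\rho),\qquad z\cdot s''(\rho)A(\rho)z\ge\gamma|\beta'(\rho)z|^2\qquad\forall\rho\in\D,\ z\in\R^N.
\]
\item[(H2b)] $f\in C^0(\overline\D;\R^N)$, and $f\cdot s'\le C_f+L_fs$ on $\D$ for some $C_f,L_f\ge0$.
\item[(H3)] $\rho_0:\Omega\to\overline\D$ is measurable with $s(\rho_0)\in L^1(\Omega)$, and $g=u(w_D)$ for some $w_D\in H^1(\Omega)^N$. If $\Gamma_D=\emptyset$, we take $w_D=0$.
\end{enumerate}

\begin{remark}\label{r:old}
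The setting of \cite{BPS} is the case $\beta=\mathrm{id}$, $L_f=0$, $s\in C^0(\overline\D)$, $\Gamma_D=\emptyset$. Taking for $\beta_j$ a power function of $\rho_j$ gives the degenerate systems of \cite{J15}, provided that the quotients $A_{ij}/\beta_j'$ are continuous on $\overline\D$. The conjecture in \cite[section~3]{BPS} concerns data $g\in H^1(\Omega)^N$ with $s'(g)$ bounded. Such a $g$ takes values in a compact subset of $\D$, so it satisfies (H3).
\end{remark}

\begin{definition}
A \emph{weak solution} of \eqref{eq:pde} is a weakly continuous map $\rho:[0,T]\to L^2(\Omega)^N$ with values in $\overline\D$ such that $\rho(0)=\rho_0$, $\beta(\rho)-\beta(g)\in L^2(0,T;H^1_D)$, $\partial_t\rho\in L^2(0,T;(H^1_D)')$, and
\[
\int_0^T\langle\partial_t\rho,\phi\rangle\,dt+\int_{Q_T}M(\rho)\nabla\beta(\rho):\nabla\phi=\int_{Q_T}f(\rho)\cdot\phi\qquad\forall\phi\in L^2(0,T;H^1_D).
\]
\end{definition}

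We record two consequences of (H2a). For $\xi\in\R^N$ and $z=u'(w)\xi$ we have $\gamma|\beta'z|^2\le\xi\cdot M\beta'z$. Hence
\begin{equation}\label{eq:lip}
|(\beta\circ u)'|\le\|M\|_\infty/\gamma\quad\text{on }\R^N.
\end{equation}
In particular, $B(w):=A(u(w))u'(w)$ is bounded and continuous, and $B(w)\nabla w=M(\rho)\nabla\beta(\rho)$ for $\rho=u(w)$ with $w\in H^1(Q_T)^N$. Next, $\beta$ is continuous and injective on a compact set. So for every $\alpha>0$ there is $C_\alpha$ with
\begin{equation}\label{eq:modulus}
|\rho-\tilde\rho|\le\alpha+C_\alpha|\beta(\rho)-\beta(\tilde\rho)|\qquad\forall\rho,\tilde\rho\in\overline\D.
\end{equation}

The relative entropy is
\[
\HH(\rho):=\int_\Omega s(\rho|g)\,dx,\qquad s(\rho|g):=s(\rho)-s(g)-w_D\cdot(\rho-g)\ge0.
\]
With $R:=\operatorname{diam}\D$, convexity gives $s(g)\le s(u(0))+R|w_D|$ and
\begin{equation}\label{eq:growth}
s(u(w)|g)\le R|w-w_D|.
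\end{equation}
We put $\gamma_*:=\gamma$ if $w_D$ is constant and $\gamma_*:=\gamma/2$ otherwise, and
\[
C_*:=\int_\Omega\Big(C_f+\|f\|_\infty|w_D|+\frac{\|M\|_\infty^2}{2\gamma}|\nabla w_D|^2+L_f\big(s(g)+R|w_D|\big)\Big)dx.
\]
In the setting of \cite{BPS}, $\gamma_*=\gamma$ and $C_*=C_f|\Omega|$.

\section{Space-time Galerkin method}\label{sec:method}

Let $\V$ be the space of functions in $H^1(Q_T)^N$ with zero trace on $(0,T)\times\Gamma_D$. For $\eps\ge0$ define
\[
(w,\phi)_\eps:=\int_{Q_T}\big(w\cdot\phi+\nabla w:\nabla\phi+\eps\,\partial_tw\cdot\partial_t\phi\big),\qquad\|w\|_\eps^2:=(w,w)_\eps,
\]
and the residual
\begin{align*}
\RR_\eps(w;\phi):={}&\eps(w,\phi)_\eps+\int_\Omega\big(u(w(T))\cdot\phi(T)-\rho_0\cdot\phi(0)\big)\\
&+\int_{Q_T}\big(-u(w)\cdot\partial_t\phi+B(w)\nabla w:\nabla\phi-f(u(w))\cdot\phi\big).
\end{align*}
Given finite dimensional spaces $\V_h\subset\V$, the scheme of \cite{BPS} is:
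\begin{equation}\label{eq:scheme}
\text{find }w_h^\eps\in w_D+\V_h\text{ such that }\RR_\eps(w_h^\eps;\phi)=0\text{ for all }\phi\in\V_h.
\end{equation}
Let $d_h(\phi):=\inf_{v\in\V_h}\|\phi-v\|_{H^1(Q_T)}$. We use the following approximation properties.
\begin{enumerate}
\item[(H4)] $d_h(\phi)\to0$ as $h\to0$, for every $\phi\in\V$.
\item[(H5a)] For every $\varphi\in C_c^\infty(\Omega)^N$ there are $C_\varphi$ and numbers $\omega_h\to0$ such that
\[
d_h(\chi\varphi)\le C_\varphi h\|\chi\|_{H^2(0,T)}+\omega_h\|\chi\|_{H^1(0,T)}\qquad\forall\chi\in H^2(0,T).
\]
\item[(H5b)] For every $\psi\in C^\infty([0,T])$ there is $C_\psi$ such that $d_h(\psi v)\le C_\psi h\|v\|_{H^1(Q_T)}$ for all $v\in\V_h$.
\end{enumerate}
Under (H4) alone, $h$ is only a label, and (H5) makes it a length. Lemma~\ref{l:fe} verifies (H4) and (H5) for the following two families of fixed degree $p\ge1$.
\begin{itemize}
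\item \emph{Finite element spaces} $\V_h^p$. Here $\Omega$ is a polytope, and $\mathcal T_h$ is a conforming, shape-regular, simplicial or Cartesian mesh of $Q_T$ that resolves $(0,T)\times\Gamma_D$. Its elements $K$ have diameters $h_K\le h$. The space $\V_h^p$ consists of the functions in $\V$ that lie in $\mathcal P_p(K)^N$ on each $K$. On cuboids, the degree is counted in each variable.
\item \emph{Product spaces} $S_h\otimes X_h$. Here $S_h$ consists of the continuous piecewise polynomials of degree $p$ on a partition of $[0,T]$ with largest step $h$. The finite dimensional spaces $X_h\subset H^1_D$ satisfy $\operatorname{dist}(\varphi,X_h)\to0$ for all $\varphi\in H^1_D$, at any rate.
\end{itemize}

We now state the results. The first two extend those of \cite{BPS}.

\begin{proposition}[Existence of discrete solutions]\label{p:exist}
For all $h,\eps>0$, problem \eqref{eq:scheme} has a solution. If $L_f=0$, every solution $w$ satisfies, with $\rho=u(w)$,
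\begin{equation}\label{eq:dentropy}
\frac\eps2\|w-w_D\|_\eps^2+\HH(\rho(T))+\gamma_*\|\nabla\beta(\rho)\|^2\le\HH(\rho_0)+C_*T+\frac\eps2\|w_D\|_\eps^2.
\end{equation}
\end{proposition}

\begin{proposition}[Convergence]\label{p:conv}
Assume (H4) and (H5). Let $\eps_n>0$ and $h_n$ satisfy
\begin{equation}\label{eq:coupling}
\eps_n\to0,\qquad h_n/\eps_n\to0,
\end{equation}
and let $w_n$ be any solution of \eqref{eq:scheme} with parameters $(h_n,\eps_n)$. Then a subsequence of $u(w_n)$ converges in $L^r(Q_T)^N$, for all $r\in[1,\infty)$, to a weak solution $\rho$ of \eqref{eq:pde}. For every $\tau\in[0,T]$,
\begin{equation}\label{eq:entropy}
e^{-L_f\tau}\HH(\rho(\tau))+\gamma_*\int_0^\tau\!\!\int_\Omega e^{-L_ft}|\nabla\beta(\rho)|^2dx\,dt\le\HH(\rho_0)+C_*\int_0^\tau e^{-L_ft}dt.
\end{equation}
If the weak solution is unique, the whole sequence converges.
\end{proposition}

For $\beta=\mathrm{id}$ and $L_f=0$, \eqref{eq:entropy} is the estimate proposed in \cite{BPS} for Dirichlet data.

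\begin{proposition}[Sharpness]\label{p:sharp}
Let $T=2$, $N=3$, and $\Gamma_D=\emptyset$. Let $\V_h=S_h\otimes X_h$, where $p=1$, the time steps are uniform, and $X_h$ contains the constants. Suppose that $h_n\to0$ and $0\le\eps_n\le\kappa h_n$ for some $\kappa<\infty$. Then there are a system \eqref{eq:pde} and a subsequence of $(h_n,\eps_n)$ with the following properties.
\begin{enumerate}
\item[(i)] The system satisfies the hypotheses of \cite{BPS}, with $A=I$ and constant $\rho_0$. It has exactly one weak solution $\rho$, which is $C^1$ and independent of $x$.
\item[(ii)] Along the subsequence, \eqref{eq:scheme} has solutions $w_n$ independent of $x$. Every choice of such solutions satisfies
\[
\liminf_{n\to\infty}\int_0^{1/2}\!\!\int_\Omega\big(u(w_n)-\rho\big)_3\,dx\,dt>0.
\]
\end{enumerate}
\end{proposition}

Thus, for these spaces, a sequence of positive parameters $(h_n,\eps_n)\to(0,0)$ gives the conclusion of Proposition~\ref{p:conv} for all admissible systems \emph{if and only if} $h_n/\eps_n\to0$. The reaction term in the counterexample is continuous but not Lipschitz. For smooth problems, much smaller values of $\eps$ can be used.

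\begin{proposition}[Error estimate]\label{p:error}
Let $\V_h=\V_h^p$. Suppose that $s\in C^3(\D)$, that $A$ and $f$ are $C^1$ in $\D$, and that $s''A$ is positive definite in $\D$. Let $\rho=u(w)$ be a weak solution with $w,w_D\in C^{p+1}(\overline{Q_T})^N$. There are $c,C>0$ such that the following holds for $h\le c$ and $0\le\eps\le c$.
\begin{enumerate}
\item[(i)] Every solution of \eqref{eq:scheme} with $\|w_h^\eps-w\|_{L^\infty(Q_T)}\le c$ satisfies
\[
\|u(w_h^\eps)-\rho\|_{L^2(0,T;H^1(\Omega))}+\|u(w_h^\eps(T))-\rho(T)\|_{L^2(\Omega)}\le C(h^p+\eps).
\]
\item[(ii)] If the meshes are quasi-uniform, there is $c'>0$ such that a solution as in (i) exists whenever $h^p+\eps\le c'h^{\sigma_d}$. Here $\sigma_d=2/3$ for $d\le2$, and $\sigma_d=(d-1)/2$ for $d\ge3$.
\end{enumerate}
\end{proposition}

For $0\le\eps\le h^p$ and small $h$, part (ii) covers all $p\ge1$ if $d\le2$, and all $p\ge2$ if $d=3$.

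\subsection{Approximation properties of the discrete spaces}

Estimate \eqref{eq:local} below is due to Veeser \cite{Veeser}. We include the short proof in the form we need.

\begin{lemma}\label{l:fe}
For $\V_h=\V_h^p$ and $\phi\in\V$,
\begin{equation}\label{eq:local}
d_h(\phi)^2\le C\sum_{K\in\mathcal T_h}\inf_{\pi\in\mathcal P_p(K)^N}\|\nabla_{t,x}(\phi-\pi)\|_{L^2(K)}^2.
\end{equation}
The finite element spaces and the product spaces satisfy (H4) and (H5).
\end{lemma}

\begin{proof}
Choose minimizers $\pi_K$ such that $\phi-\pi_K$ has mean zero on $K$, and let $e_K$ be the $L^2(K)$ norm of $\nabla_{t,x}(\phi-\pi_K)$. On a facet $F$ shared by $K$ and $K'$, the inverse, trace, and Poincar\'e inequalities give
\[
\|\pi_K-\pi_{K'}\|_{L^\infty(F)}\le Ch_K^{(1-d)/2}(e_K+e_{K'}).
\]
Likewise $\|\pi_K\|_{L^\infty(F)}\le Ch_K^{(1-d)/2}e_K$ on a Dirichlet facet. Define $v\in\V_h^p$ to be zero at the Lagrange nodes of Dirichlet facets. At any other node, give it the value of one of the adjacent $\pi_K$. The elements containing a node are connected through facets containing that node, and a nodal basis function has $H^1(K)$ norm at most $Ch_K^{(d-1)/2}$. Hence $\|v-\pi_K\|_{H^1(K)}\le C\sum e_{K'}$, where the sum runs over the elements touching $K$. This proves \eqref{eq:local}.

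Affine polynomials $\pi$ in \eqref{eq:local} give (H4) and (H5a). For (H5b), take
\[
\pi=\psi(t_K)v+\psi'(t_K)(t-t_K)v_K,
\]
where $t_K$ is the time coordinate of a point of $K$ and $v_K$ is the mean of $v$ on $K$. Poincar\'e's inequality gives $\|\nabla_{t,x}(\psi v-\pi)\|_{L^2(K)}\le C_\psi h_K\|v\|_{H^1(K)}$.

For product spaces, let $I$ be Lagrange interpolation in time. On a time slab of height $k$, and for any polynomial $\pi$ of degree $p$ in $t$,
\[
k^{-1}\|y-Iy\|_{L^2}+\|\partial_t(y-Iy)\|_{L^2}\le C\|\partial_t(y-\pi)\|_{L^2}.
\]
Approximating $\chi\varphi$ by $(I\chi)\varphi_h$, with $\varphi_h\in X_h$ and $\varphi_h\to\varphi$, gives (H5a) for every $\varphi\in H^1_D$. Then (H4) follows by density. For (H5b), apply the inequality to $y=\psi v$ with the above $\pi$, the mean now being taken in time only. Then apply it to $y=\psi\nabla v$ with $\pi=\psi(t_K)\nabla v$, and use the inverse inequality in time.
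\end{proof}

\subsection{Entropy estimate and existence of discrete solutions}

Let $s^*(w):=w\cdot u(w)-s(u(w))$. This is the convex conjugate of $s$, and $(s^*)'=u$ is bounded.

\begin{lemma}\label{l:weighted}
Let $z\in\V$, $w=w_D+z$, $\rho=u(w)$, and $0\le\psi\in C^\infty([0,T])$. Then
\begin{multline*}
\eps(w,\psi z)_\eps+\psi(T)\HH(\rho(T))-\int_0^T(\psi'+L_f\psi)\HH(\rho)\,dt+\gamma_*\int_{Q_T}\psi|\nabla\beta(\rho)|^2\\
\le\psi(0)\HH(\rho_0)+C_*\int_0^T\psi\,dt+\RR_\eps(w;\psi z).
\end{multline*}
\end{lemma}

\begin{proof}
Put $S=s^*(w)-s^*(w_D)\in H^1(Q_T)$. Then $\partial_tS=\rho\cdot\partial_tz$ and $\rho\cdot z-S=s(\rho|g)$. After an integration by parts in time, the boundary terms and the term $-\int\rho\cdot\partial_t(\psi z)$ of $\RR_\eps(w;\psi z)$ add up to
\[
\psi(T)\HH(\rho(T))-\int_0^T\psi'\HH(\rho)\,dt-\psi(0)\int_\Omega\big(\rho_0\cdot z(0)-S(0)\big).
\]
By Fenchel's inequality, the last integrand is at most $s(\rho_0|g)$. Moreover, (H2a) and (H2b) give
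\begin{align*}
B(w)\nabla w:\nabla z&\ge\gamma|\nabla\beta(\rho)|^2-\|M\|_\infty|\nabla\beta(\rho)||\nabla w_D|\ge\gamma_*|\nabla\beta(\rho)|^2-\frac{\|M\|_\infty^2}{2\gamma}|\nabla w_D|^2,\\
f(\rho)\cdot z&\le C_f+L_f\big(s(\rho|g)+s(g)+R|w_D|\big)+\|f\|_\infty|w_D|.
\end{align*}
Multiply these by $\psi$ and integrate.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:exist}]
Take $\psi=1$ in Lemma~\ref{l:weighted} and use $2(w,z)_\eps\ge\|z\|_\eps^2-\|w_D\|_\eps^2$. This gives \eqref{eq:dentropy}. For any $L_f$, it gives together with \eqref{eq:growth}
\begin{equation}\label{eq:coercive}
\RR_\eps(w_D+z;z)\ge\frac\eps2\|z\|_\eps^2-\frac\eps2\|w_D\|_\eps^2-C(1+\|z\|)\qquad\forall z\in\V.
\end{equation}
The right-hand side is positive on a large sphere. The map $z\mapsto\RR_\eps(w_D+z;\cdot)$ is continuous from $\V_h$ to its dual, so it has a zero by Brouwer's theorem.
\end{proof}

\subsection{Convergence of the scheme as $h/\eps\to0$}

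The regularization controls the variation of the discrete solution over times much shorter than $\eps$. The discrete equation controls it over times much longer than $h$. Under \eqref{eq:coupling} these two ranges overlap.

\begin{proof}[Proof of Proposition~\ref{p:conv}]
We write $h,\eps$ for $h_n,\eps_n$ and assume $\eps\le1$. Put
\[
z_n=w_n-w_D,\qquad\rho_n=u(w_n),\qquad E_n=\eps\|z_n\|_\eps^2,\qquad D_n=\|\nabla\beta(\rho_n)\|^2.
\]

{\bf Step 1 (uniform bounds).} The functions $u$, $f$, and $M$ are bounded, and $\RR_\eps(w_n;\cdot)$ vanishes on $\V_h$. Hence
\begin{equation}\label{eq:res}
|\RR_\eps(w_n;\phi)|\le C(1+E_n+D_n)^{1/2}d_h(\phi)\qquad\forall\phi\in\V.
\end{equation}
Let $0\le\psi\in C^\infty([0,T])$. Since $\|z_n\|_{H^1(Q_T)}\le E_n^{1/2}/\eps$, (H5b) gives $d_h(\psi z_n)\le C_\psi E_n^{1/2}h/\eps$. Since $\eps^2\|z_n\|\|\partial_tz_n\|\le\sqrt\eps E_n$, we also have
\[
\eps(w_n,\psi z_n)_\eps\ge(\min\psi)E_n-C_\psi\sqrt\eps(1+E_n).
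\]
Lemma~\ref{l:weighted} now yields
\begin{multline}\label{eq:weighted}
(\min\psi)E_n-\int_0^T(\psi'+L_f\psi)\HH(\rho_n)\,dt+\gamma_*\int_{Q_T}\psi|\nabla\beta(\rho_n)|^2\\
\le\psi(0)\HH(\rho_0)+C_*\int_0^T\psi\,dt+C_\psi\Big(\sqrt\eps+\frac h\eps\Big)(1+E_n+D_n).
\end{multline}
Take $\psi=e^{-L_ft}$. For large $n$ the last term can be absorbed, so $E_n+D_n\le C$. With \eqref{eq:lip}, it follows that
\begin{equation}\label{eq:bounds}
\|\partial_t\beta(\rho_n)\|\le C/\eps,\qquad|\eps(w_n,\phi)_\eps|\le C\sqrt\eps\|\phi\|_{H^1(Q_T)}.
\end{equation}

{\bf Step 2 (compactness in time).} Fix $\varphi\in C_c^\infty(\Omega)^N$ and define
\[
m_n(t)=\int_\Omega\rho_n(t)\cdot\varphi,\qquad
\Xi_n(t)=\int_\Omega\rho_0\cdot\varphi+\int_0^t\!\!\int_\Omega\big(f(\rho_n)\cdot\varphi-M(\rho_n)\nabla\beta(\rho_n):\nabla\varphi\big).
\]
The functions $m_n$ are uniformly bounded, and $\Xi_n$ is bounded in $H^1(0,T)$. We claim that $m_n-\Xi_n\to0$ in $L^2(0,T)$.

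Let $\delta=\sqrt{h\eps}$, so that $h/\delta\to0$ and $\delta/\eps\to0$. Extend $m_n$ by zero and let $\bar m_n(t)=\delta^{-1}\int_t^{t+\delta}m_n$. By \eqref{eq:modulus} and \eqref{eq:bounds},
\[
\|\bar m_n-m_n\|_{L^2(0,T)}\le C\big(\sqrt\delta+\alpha+C_\alpha\delta/\eps\big)\qquad\forall\alpha>0.
\]
So $\bar m_n-m_n\to0$ in $L^2(0,T)$. The function $\chi_n(t)=\int_t^T(\bar m_n-\Xi_n)$ satisfies $\|\chi_n\|_{H^1}\le C$ and $\|\chi_n\|_{H^2}\le C/\delta$. Thus $d_h(\chi_n\varphi)\to0$ by (H5a). An integration by parts, \eqref{eq:res}, and \eqref{eq:bounds} give
\[
\int_0^T(m_n-\Xi_n)(\bar m_n-\Xi_n)\,dt=\RR_\eps(w_n;\chi_n\varphi)-\eps(w_n,\chi_n\varphi)_\eps\to0.
\]
This proves the claim. In particular, $(m_n)$ is relatively compact in $L^2(0,T)$.

{\bf Step 3 (strong convergence).} Pass to a subsequence with $\rho_n\rightharpoonup\rho$ in $L^2(Q_T)^N$. By Step 2, $\int_\Omega\rho_n\cdot\varphi\to\int_\Omega\rho\cdot\varphi$ in $L^2(0,T)$ for every $\varphi\in C_c^\infty(\Omega)^N$. Let $k_r$ be a spatial mollifier of radius $r$, and let $\Omega_r=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>r\}$. By dominated convergence in $x$, $k_r*\rho_n\to k_r*\rho$ in $L^2((0,T)\times\Omega_r)$. By \eqref{eq:modulus} and $D_n\le C$,
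\[
\|k_r*\rho_n-\rho_n\|_{L^2((0,T)\times\Omega_r)}\le C(\alpha+C_\alpha r).
\]
Let $n\to\infty$, then $r\to0$, then $\alpha\to0$. Since $\rho_n$ is uniformly bounded, we obtain $\rho_n\to\rho$ in $L^2(Q_T)^N$, and hence in every Lebesgue space with finite exponent. We may assume convergence almost everywhere.

{\bf Step 4 (the limit equation).} We have $\beta(\rho_n)-\beta(g)\rightharpoonup\beta(\rho)-\beta(g)$ in $L^2(0,T;H^1_D)$, and $M(\rho_n)\to M(\rho)$ boundedly almost everywhere. By (H4), \eqref{eq:res}, and \eqref{eq:bounds},
\[
\int_{Q_T}\big(-\rho\cdot\partial_t\phi+M(\rho)\nabla\beta(\rho):\nabla\phi-f(\rho)\cdot\phi\big)=\int_\Omega\rho_0\cdot\phi(0)
\]
for all $\phi\in\V$ with $\phi(T)=0$. Therefore $\rho\in H^1(0,T;(H^1_D)')$, $\rho(0)=\rho_0$, and the weak equation holds. Being bounded, $\rho$ is weakly continuous in $L^2(\Omega)^N$. Each $\rho(t)$ takes values in the closed convex set $\overline\D$.

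{\bf Step 5 (entropy inequality).} Let $0\le\tau<\tau'<T$. Choose a smooth nonincreasing $\chi$ with $\chi=1$ on $[0,\tau]$ and $\chi=0$ on $[\tau',T]$. Insert $\psi=e^{-L_ft}\chi$ in \eqref{eq:weighted}. Fatou's lemma and weak lower semicontinuity give
\[
\int_\tau^{\tau'}(-\chi')e^{-L_ft}\HH(\rho)\,dt+\gamma_*\int_0^\tau\!\!\int_\Omega e^{-L_ft}|\nabla\beta(\rho)|^2\le\HH(\rho_0)+C_*\int_0^{\tau'}e^{-L_ft}dt.
\]
The functional $\HH$ is convex and lower semicontinuous on $L^2$, so $t\mapsto\HH(\rho(t))$ is lower semicontinuous. Letting $\tau'\downarrow\tau$ proves \eqref{eq:entropy} for $\tau<T$. Letting $\tau\uparrow T$ proves it for $\tau=T$. The last assertion follows by applying the result to every subsequence.
\end{proof}

\begin{remark}[General Galerkin spaces]
Under (H4) alone, the conclusion still holds along some sequence $(h_n,\eps_n)$, which is the form conjectured in \cite{BPS}. For fixed $\eps$, the discrete solutions are bounded in $H^1(Q_T)^N$ by \eqref{eq:coercive}. By compactness of the embedding and of the traces, any weak limit as $h\to0$ solves \eqref{eq:scheme} with $\V$ in place of $\V_h$. The proof above applies to these limits with $d_h=0$ and, say, $h=\eps^2$. A diagonal argument concludes.
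\end{remark}

\subsection{Failure of convergence for $\eps=O(h)$}\label{sec:counter}

In the following system, the first component is a clock. In the second, a rough source excites the parasitic mode after time $1$, and a reaction amplifies this mode as it travels back through $(0,1)$. The third component records the oscillation.

Let $\D=(-6,6)^3$, $A=I$, $\rho_0=0$, and $s(\rho)=\sum_i\sigma(\rho_i)$. Here $\sigma\in C^\infty(-6,6)\cap C^0([-6,6])$ satisfies
\[
\sigma''\ge1,\qquad\sigma(y)=y^2/2\ \text{ for }|y|\le5,\qquad\sigma'(y)\to\pm\infty\ \text{ as }y\to\pm6.
\]
Fix $\omega\in C_c^\infty(-6,6)$ with $0\le\omega\le1$ and $\omega=1$ on $[-5,5]$. Define
\[
G(\theta,y)=\operatorname{sgn}(y)\min\{r,|y|/r^2\},\qquad r=\min\{1,(1-\theta)_+\},
\]
with $G=0$ if $r=0$. This function is continuous. Let $\mathcal W$ be the Banach space of continuous functions on $\R$ that vanish outside $(5/4,7/4)$. For $W\in\mathcal W$ with $\|W\|_\infty\le1$, set
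\[
f(\rho)=\Big(\omega(\rho_1),\ \ \omega(\rho_2)\big(G(\rho_1,\rho_2)+W(\rho_1)\big),\ \ \omega(\rho_3)\min\{\rho_2^2,1\}\Big).
\]
Then $|f_i|\le1$, and the hypotheses of \cite{BPS} hold with constants independent of $W$. (The inclusion $\D\subset(0,\infty)^3$ required there is obtained by translating $\rho$, which changes neither $w$ nor the scheme.)

\begin{proof}[Proof of Proposition~\ref{p:sharp}]
A solution is given by $\rho_1=t$, $\rho_2=\int_0^tW$, and $\rho_3=\int_0^t\rho_2^2$. Note that $\rho_2=\rho_3=0$ on $[0,1]$. The system is triangular. Once the earlier components are known, each reaction term is Lipschitz in its own unknown, uniformly on compact subsets of $[0,1)$ and on $[1,2]$. Gronwall's lemma and continuity at $t=1$ give uniqueness. So (i) holds for every $W$.

Below, $n$ is large, and all constants are independent of $W$ and of the discrete solution. Let $t_j=jh$ and $I_j=(t_j,t_{j+1})$. Let $\xi_j$ be the increasing affine map of $I_j$ onto $(-1,1)$. Put
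\[
\mu=2\eps^2/h\le2\kappa^2h,\qquad\lambda=(1-\mu)/(1+\mu)\in(0,1].
\]

{\bf Step 1 (reduction to a recursion).} For $w\in S_h^3$ and a component $y=w_i$, let $\Phi=f_i(u(w))-\eps y$ and $Z(t)=\int_0^t\Phi$. Write $\upsilon=(\sigma')^{-1}$. A test function in $S_h$ has an arbitrary final value and an arbitrary piecewise constant derivative. Hence $w$ solves \eqref{eq:scheme} if and only if each component satisfies
\begin{equation}\label{eq:ode}
\upsilon(y(2))=Z(2),\qquad\int_{I_j}\big(\upsilon(y)-\eps^2y'-Z\big)dt=0\quad\text{for all }j.
\end{equation}
For given $\Phi$ there is at most one such $y$, by backward induction, because the $j$th integral is strictly increasing in $y(t_j)$. If $\upsilon$ is replaced by the identity, \eqref{eq:ode} has the solution $L\Phi\in S_h$ with nodal values $Z(t_j)+e_j$, where
\begin{equation}\label{eq:rec}
(1+\mu)e_j+(1-\mu)e_{j+1}=\int_{I_j}(\mu-\xi_j)\Phi\,dt,\qquad e_{2/h}=0.
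\end{equation}
This gives $|e_j|\le\|\Phi\|_{L^1}$ and $\|L\Phi\|_\infty\le2\|\Phi\|_{L^1}$. If $\eps\|y\|_{L^1}\le1/2$, then $\|L\Phi\|_\infty\le5$, and so $L\Phi$ is the solution of \eqref{eq:ode} itself.

Brouwer's theorem, applied to the componentwise map $w\mapsto L\Phi$ on $\{\max_i\|w_i\|_\infty\le5\}$, now gives a solution independent of $x$. Conversely, every such solution has $\eps\|w\|_{L^1}\le C\sqrt\eps$ by \eqref{eq:dentropy}. So each component equals $L\Phi$ and is bounded by $5$. In particular $u(w)=w$, $\omega(w_i)=1$, and $|\Phi|\le2$.

{\bf Step 2 (the clock).} The component $\theta_n=w_1$ solves $\theta_n=L(1-\eps\theta_n)$. This is a contraction, so $\theta_n$ is unique and independent of $W$. The right-hand side of \eqref{eq:rec} equals $\mu h+O(\eps h(\mu+h\|\theta_n'\|_\infty))$. In the solution of \eqref{eq:rec}, the terms $\mu h$ form an alternating sum. Therefore
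\[
|e_j|\le\mu h+C\eps\big(\mu+h\|\theta_n'\|_\infty\big)\le Ch^2\big(1+\|\theta_n'\|_\infty\big).
\]
It follows that $\|\theta_n'-1\|_\infty\le Ch(1+\|\theta_n'\|_\infty)$. Thus $\theta_n$ is strictly increasing, and $\theta_n(t)\to t$ uniformly.

{\bf Step 3 (the averaged equations).} Let $\ell_n\in S_h$ have nodal values $(-1)^j$. For the component $w_2$, write $Z_n$ for $Z$, and let $q_n\in S_h$ have nodal values $(-1)^je_j$. Then \eqref{eq:rec} becomes
\begin{equation}\label{eq:q}
(1+\mu)q_n(t_j)-(1-\mu)q_n(t_{j+1})=\int_{I_j}\ell_n\Phi\,dt+O(h^2),\qquad q_n(2)=0.
\end{equation}
So $Z_n$ and $q_n$ are uniformly bounded and uniformly Lipschitz, and
\begin{equation}\label{eq:split}
w_2=Z_n+q_n\ell_n+O(h).
\end{equation}
The component $w_3$ has a decomposition of the same kind.

Consider any sequence of these discrete solutions, where $W$ may depend on $n$. Along a subsequence, $Z_n\to P$ and $q_n\to q$ uniformly, and $2\mu/h\to a\in[0,4\kappa^2]$. On each $I_j$, the values of $\ell_n$ are uniformly distributed in $(-1,1)$. Also $W(\theta_n)=0$ on $[0,1]$. Writing $\langle\cdot\rangle$ for the mean over $\xi\in(-1,1)$, we obtain on $[0,1]$
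\[
P'=\langle G(t,P+q\xi)\rangle,\quad P(0)=0,\qquad-q'=\langle\xi\,G(t,P+q\xi)\rangle-aq.
\]
Since $G(t,\cdot)$ is odd and has Lipschitz constant $(1-t)^{-2}$, we have $|P'|\le(1-t)^{-2}|P|$. Hence $P=0$ on $[0,1]$.

Let $r_0=(10+12\kappa^2)^{-1}$ and $c_0=r_0^3e^{-4\kappa^2}$. We claim that
\begin{equation}\label{eq:amplify}
q(1)\ne0\quad\Longrightarrow\quad|q|\ge c_0\ \text{ on }[0,1/2].
\end{equation}
Put $k(r)=\pm q(1-r)$, with the sign chosen so that $k(0)>0$. As long as $k>0$,
\[
k'=\int_0^1\xi\min\{r,k\xi/r^2\}\,d\xi-ak\ge\tfrac13\min\{r,k/r^2\}-ak.
\]
So $e^{ar}k$ is positive and nondecreasing on $[0,1]$. At a first point $r\in(0,r_0]$ with $k(r)=r^3$ we would have $3r^2\ge k'(r)\ge r/3-ar^3$, which contradicts the choice of $r_0$. Thus $k(r_0)>r_0^3$, and \eqref{eq:amplify} follows.

{\bf Step 4 (choice of $W$).} Let $t_m$ be the first node in $[1,2]$. On $[t_m,2]$ we have $\Phi=W(\theta_n)+o(1)$. Solving \eqref{eq:q} gives $q_n(1)=\Lambda_n(W)+o(1)$, uniformly in $W$, where
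\[
\Lambda_n(W)=\frac1{1+\mu}\sum_{j\ge m}\lambda^{j-m}\int_{I_j}\ell_nW(\theta_n)\,dt.
\]
By Step 3, for every $\eta>0$ there is $n(\eta)$ with the following property. If $n\ge n(\eta)$, $\|W\|_\infty\le1$, and $|\Lambda_n(W)|\ge\eta$, then every solution independent of $x$ satisfies
\begin{equation}\label{eq:large}
|q_n|\ge c_0/2\quad\text{on }[0,1/2].
\end{equation}
Otherwise, a limit of counterexamples would violate \eqref{eq:amplify}. Choose $\eta_n\to0$ so slowly that $n\ge n(\eta_n)$ for all large $n$.

The weights $\lambda^{j-m}$ are bounded below because $\mu=O(h)$. The function $\theta_n$ is a homeomorphism close to the identity. Hence the norm of the linear functional $\Lambda_n$ on $\mathcal W$ is at least a fixed multiple of the integral of $|\ell_n|$ over $\theta_n^{-1}((5/4,7/4))$, and this is bounded below. So the functionals $\Lambda_n/\eta_n$ are unbounded. By the Banach--Steinhaus theorem, there is $W$ with $\|W\|_\infty=1$ and $|\Lambda_n(W)|\ge\eta_n$ for infinitely many $n$. We fix this $W$ and this subsequence. Then \eqref{eq:large} holds along it.

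{\bf Step 5 (conclusion).} Take any solutions independent of $x$, and any further subsequence that converges as in Step 3. By \eqref{eq:split} and its analogue for $w_3$, the component $w_3$ converges weakly on $(0,1/2)$ to
\[
t\mapsto\int_0^t\langle\min\{q^2\xi^2,1\}\rangle\,dt'\ge c_0^2t/12.
\]
Since $\rho_3=0$ there, the lower limit in (ii) is at least $c_0^2|\Omega|/96$.
\end{proof}

\subsection{Error estimate for smooth solutions}

We now assume the hypotheses of Proposition~\ref{p:error}, and $\eps\le1$. Let $v_h=w_D+I_h(w-w_D)$, where $I_h$ is Lagrange interpolation. Then $\|v_h-w\|_{W^{1,\infty}(Q_T)}\le Ch^p$. Define
\[
\tn z^2:=\|z\|^2+\|\nabla z\|^2+\eps^2\|\partial_tz\|^2+\|z(0)\|_{L^2(\Omega)}^2+\|z(T)\|_{L^2(\Omega)}^2,
\]
and let $\tn\cdot_*$ be the dual norm on $\V_h'$. The exact solution satisfies $\RR_0(w;\cdot)=0$ on $\V$. Subtracting this from $\RR_\eps(v_h;\cdot)$ and moving the time derivative onto $u(v_h)-u(w)$, we find
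\begin{equation}\label{eq:consistency}
\tn{\RR_\eps(v_h;\cdot)}_*\le C(h^p+\eps).
\end{equation}

\begin{lemma}[Local stability]\label{l:stab}
There are $\delta_0,C>0$ such that, for $h\le\delta_0$, $0\le\eps\le\delta_0$, and $z\in\V_h$ with $\|z\|_{L^\infty}\le\delta_0$,
\[
\tn z\le C\tn{\RR_\eps(v_h+z;\cdot)-\RR_\eps(v_h;\cdot)}_*.
\]
\end{lemma}

\begin{proof}
Suppose not. Then there are $h_n,\eps_n\to0$, numbers $a_n>0$, and $z_n\in\V_{h_n}$ with $\tn{z_n}=1$ and $\|a_nz_n\|_{L^\infty}\to0$, such that
\[
b_n(\phi):=a_n^{-1}\big(\RR_\eps(v_h+a_nz_n;\phi)-\RR_\eps(v_h;\phi)\big)
\]
satisfies $\tn{b_n}_*\to0$. We again drop the index from $h$ and $\eps$. By the mean value theorem,
\[
b_n(\phi)=\eps(z_n,\phi)_\eps+\int_\Omega y_n(T)\cdot\phi(T)+\int_{Q_T}\big(-y_n\cdot\partial_t\phi+(B_n\nabla z_n+\mathcal K_nz_n):\nabla\phi-\mathcal F_nz_n\cdot\phi\big),
\]
where $y_n=a_n^{-1}(u(v_h+a_nz_n)-u(v_h))=H_nz_n$. The coefficients converge uniformly:
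\[
H_n\to H:=u'(w),\qquad B_n\to B(w),\qquad\mathcal K_n\to\mathcal K,\qquad\mathcal F_n\to\mathcal F.
\]
Here $\mathcal Kz=(B'(w)z)\nabla w$ and $\mathcal F=(f\circ u)'(w)$. The matrices $H$ and $B(w)$ are uniformly positive definite. The functionals $b_n$ are uniformly bounded on $H^1(Q_T)^N$, so
\begin{equation}\label{eq:bn}
|b_n(\phi)|\le o(1)\tn\phi+Cd_h(\phi)\qquad\forall\phi\in\V.
\end{equation}

{\bf Step 1 (the weak limit is zero).} Let $z$ be a weak limit point of $z_n$ in $L^2(0,T;H^1_D)$. By \eqref{eq:bn} and (H4), $y=Hz$ is a weak solution of
\[
\partial_ty-\nabla\cdot(B(w)\nabla z+\mathcal Kz)=\mathcal Fz,\qquad y(0)=0,
\]
with homogeneous boundary conditions. The matrix $H$ is symmetric and $C^1$. Testing with $z$ gives $\frac d{dt}\int_\Omega H^{-1}y\cdot y\le C\int_\Omega|y|^2$. Hence $z=0$, and $z_n\rightharpoonup0$.

{\bf Step 2 (a test function).} Let $\psi=e^{\lambda t}$ with $\lambda\ge1$, and let $\delta\in(0,1)$. Both parameters are fixed as $n\to\infty$. Extend $z_n$ by zero for $t>T$, and put
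\[
\bar z_n(t)=\frac1\delta\int_t^{t+\delta}z_n(r)\,dr,\qquad Y_n(t)=\int_t^{t+\delta}\Big(1-\frac{r-t}\delta\Big)z_n(r)\,dr.
\]
Then $Y_n\in\V$, $Y_n(T)=0$, $\partial_tY_n=\bar z_n-z_n$, and $\|Y_n\|+\|\nabla Y_n\|\le\delta$. The functions $\bar z_n$ are bounded in $H^1(Q_T)^N$ and tend weakly to zero, so $\|\bar z_n\|\to0$. Define
\begin{equation}\label{eq:test}
\phi_n:=\psi z_n+(p+1)\psi'Y_n.
\end{equation}
We have $\tn{\phi_n}\le C_\lambda$ and
\[
\partial_t\phi_n=\psi\partial_tz_n-p\psi'z_n+(p+1)(\psi''Y_n+\psi'\bar z_n),\qquad\nabla\phi_n=\psi\nabla z_n+(p+1)\psi'\nabla Y_n.
\]

We show that $\phi_n$ is close to $\V_h$. For an element $K$, choose $(t_K,x_K)\in K$. Let $\zeta(t)$ be the polynomial $z_n|_K$ evaluated at $(t,x_K)$, and set
\[
\pi_K=\psi(t_K)z_n+\psi'(t_K)\Big[(t-t_K)\zeta(t)-(p+1)\int_{t_K}^t\zeta\Big].
\]
The terms of degree $p+1$ in the bracket cancel, so $\pi_K\in\mathcal P_p(K)^N$. The derivative of the bracket is $(t-t_K)\zeta'-p\zeta$. Write $\|\cdot\|_K$ for the norm of $L^2(K)$. Shape regularity and equivalence of norms on polynomials give
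\[
\|z_n-\zeta\|_K+h_K\|\partial_t(z_n-\zeta)\|_K\le Ch_K\|\nabla z_n\|_K,\qquad h_K\|\partial_tz_n\|_K\le C\|z_n\|_K.
\]
Expanding $\psi$ and $\psi'$ about $t_K$, we obtain
\[
\|\nabla_{t,x}(\phi_n-\pi_K)\|_K\le C_\lambda\big(h\|z_n\|_K+h\|\nabla z_n\|_K+\|Y_n\|_K+\|\nabla Y_n\|_K+\|\bar z_n\|_K\big).
\]
By \eqref{eq:local}, $d_h(\phi_n)\le C_\lambda\delta+o(1)$. So \eqref{eq:bn} gives
\begin{equation}\label{eq:upper}
|b_n(\phi_n)|\le C_\lambda\delta+o(1).
\end{equation}

{\bf Step 3 (a lower bound).} In this step, $c$ and $C$ do not depend on $\lambda$ or $\delta$. Let
\[
S_n=a_n^{-2}\big(s^*(v_h+a_nz_n)-s^*(v_h)-a_nu(v_h)\cdot z_n\big).
\]
Taylor's formula and the boundedness of $\partial_tv_h$ give
\[
S_n\ge c|z_n|^2,\qquad y_n\cdot z_n-S_n\ge c|z_n|^2,\qquad|\partial_tS_n-y_n\cdot\partial_tz_n|\le C|z_n|^2.
\]
Moreover, $\eps(z_n,\psi z_n)_\eps\ge\eps^2\|\partial_tz_n\|^2-C_\lambda\eps$. Integrating $\psi\partial_tS_n$ by parts, we get
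\begin{align*}
b_n(\psi z_n)\ge{}&\eps^2\|\partial_tz_n\|^2+\int_\Omega S_n(0)+\psi(T)\int_\Omega(y_n\cdot z_n-S_n)(T)\\
&+\int_{Q_T}\psi'(S_n-y_n\cdot z_n)+\int_{Q_T}\psi\big(c|\nabla z_n|^2-C|z_n|^2\big)-o(1).
\end{align*}
The properties of $Y_n$ give
\[
b_n(\psi'Y_n)\ge\int_{Q_T}\psi'\,y_n\cdot z_n-C_\lambda\delta-o(1).
\]
In $b_n(\phi_n)$, the terms containing $\psi'$ therefore add up to
\[
\int_{Q_T}\psi'(S_n+p\,y_n\cdot z_n)\ge c\lambda\int_{Q_T}\psi|z_n|^2.
\]
Fix $\lambda$ with $c\lambda\ge C+1$. Since $\psi\ge1$ and $\tn{z_n}=1$, we obtain $b_n(\phi_n)\ge\min\{c,1\}-C_\lambda\delta-o(1)$. For small $\delta$, this contradicts \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:error}]
(i) If $c$ is small, Lemma~\ref{l:stab} applies to $z=w_h^\eps-v_h$. With \eqref{eq:consistency} it gives $\tn z\le C(h^p+\eps)$. The assertion follows from the interpolation estimate, since $u\in C^2$ and $\nabla w$ is bounded.

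(ii) On quasi-uniform meshes, the inverse inequality and H\"older's inequality give
\[
\|z\|_{L^\infty}\le Ch^{-1/2-d/r}\|z\|_{L^2(0,T;L^r(\Omega))}\qquad\forall z\in\V_h,\ r\ge2.
\]
Take $r=12$ if $d\le2$, and $r=2d/(d-2)$ otherwise. The Sobolev embedding then gives $\|z\|_{L^\infty}\le Ch^{-\sigma_d}\tn z$.

Let $U=\{z\in\V_h:\|z\|_{L^\infty}<\delta_0\}$, and consider the $C^1$ maps
\[
\mathcal G_\theta(z)=\RR_\eps(v_h+z;\cdot)-(1-\theta)\RR_\eps(v_h;\cdot)\in\V_h',\qquad0\le\theta\le1.
\]
By Lemma~\ref{l:stab} and \eqref{eq:consistency}, every zero in $\overline U$ satisfies $\|z\|_{L^\infty}\le Ch^{-\sigma_d}(h^p+\eps)\le Cc'$. For small $c'$, there is thus no zero on $\partial U$. Lemma~\ref{l:stab} also shows that $z=0$ is the only zero of $\mathcal G_0$ and that $\mathcal G_0'(0)$ is injective. So the Brouwer degree of $\mathcal G_0$ on $U$ is $\pm1$, and $\mathcal G_1$ has a zero $z\in U$. Then $w_h^\eps=v_h+z$ solves \eqref{eq:scheme}, and $\|w_h^\eps-w\|_{L^\infty}\le Cc'\le c$ for small $c'$.
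\end{proof}

\section{Applications}\label{sec:appl}

\subsection{The porous medium and fast diffusion equations}

Consider $\partial_t\rho=\Delta\rho^m$ with $\D=(0,1)$ and $s(\rho)=\rho\log\rho+(1-\rho)\log(1-\rho)+\log2$. Take $\beta(\rho)=\rho^{m/2}$ and $M(\rho)=2\rho^{m/2}$. Then $A=m\rho^{m-1}=M\beta'$ and
\[
s''A=\frac{m\rho^{m-2}}{1-\rho}\ge\frac4m(\beta')^2.
\]
So Propositions~\ref{p:exist} and~\ref{p:conv} hold for every $m>0$, with vacuum allowed in $\rho_0$. The range covered in \cite{BPS} is $1\le m\le2$.

\subsection{The Maxwell--Stefan system}

The Maxwell--Stefan system, with the currents expressed through the concentrations, satisfies (H1), (H2a), and (H2b) with $\beta=\mathrm{id}$ and $f=0$; see \cite[section~5.1]{BPS}. Proposition~\ref{p:conv} therefore gives convergence for open systems with prescribed boundary concentrations. It suffices that $g\in H^1(\Omega)^N$ and that all $N+1$ concentrations of $g$ are bounded away from zero. The coefficients are smooth in $\D$, so Proposition~\ref{p:error} applies to smooth positive solutions.

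\subsection{The order of convergence in $L^2$}

The order $p$ in Proposition~\ref{p:error} is that of best approximation in $L^2(0,T;H^1(\Omega))$. The experiments in \cite{BPS}, on unstructured meshes, show order $p+1$ in $L^2(Q_T)$. This higher order does not hold in general, much as in Dupont's example for transport equations \cite{Dupont}.

Let $p$ be even, $\eps=0$, $T=1$, and $N=2$. Use a Cartesian mesh with uniform time step $k$. Take $A$, $\rho_0$, $\sigma$, and $\omega$ as in section~\ref{sec:counter}, and $f=(\omega(\rho_1),\omega(\rho_2)\rho_1^p)$. The exact solution is $(t,Z)$ with $Z=t^{p+1}/(p+1)$.

Let $y$ be the continuous piecewise polynomial of degree $p$ such that $e=y-Z$ vanishes at $t=1$ and is orthogonal to the polynomials of degree $p-1$ on every time interval $I_j$. It is determined backward in time. Let $P_j$ be the Legendre polynomial of degree $p$ on $I_j$. Integrating $\int_{I_j}eP_j'=0$ by parts gives
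\[
e(t_j)-e(t_{j+1})=\int_{I_j}t^pP_j\,dt=c_pk^{p+1},\qquad c_p>0.
\]
Hence $e(t_j)=c_pk^p(1-t_j)$, and $\|e\|_\infty=O(k^p)$. For small $k$, the function $(t,y)$ solves \eqref{eq:scheme}, as in \eqref{eq:ode}. Since $e$ is a piecewise polynomial of degree $p+1$, its $L^2$ norm is of exact order $k^p$.

\section{Conclusions}

The condition $h=o(\eps)$ guarantees convergence of the space-time Galerkin method, also for degenerate systems and mixed boundary conditions. It cannot be weakened under the hypotheses of \cite{BPS}. Near a smooth solution of a smooth system, the method attains the optimal order in $L^2(0,T;H^1(\Omega))$ without regularization.

Two questions remain open in the regime $\eps=O(h)$. Our counterexample has a non-Lipschitz reaction term, so it does not decide whether all discrete solutions converge when the coefficients are smooth. It also concerns the discrete solutions that are independent of $x$, and it does not exclude that other discrete solutions of the same problem converge.

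\end{document}
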